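\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ff}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the limit theorem for permanental sequences
related to Kolmogorov's Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcus and Rosen found the exact behavior at $0$ of the $k/2$-permanental
sequences on $\{0,1/2,1/3,\ldots\}$ that have the non-symmetric kernel
\[
U_{i,j}=\la_j\de_{i,j}+1+f_ig_j .
\]
We give a short, elementary proof of their theorem. A $2\times2$ determinant
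and the binomial series show that, near $0$, the sequence is close in total
variation to the one with kernel $\la_j\de_{i,j}+2$, whose limits follow from
the Borel--Cantelli lemmas. The comparison is valid for every $\al>0$, and we
also use it to extend the theorem to all $\al$-permanental sequences with
kernel $U$.
\end{abstract}

\section{Introduction}\label{sec-1}

Permanental processes generalize chi-square processes by allowing the
covariance to be replaced by a kernel that need not be symmetric. Without
symmetry there is, in general, no underlying Gaussian process, and exact
sample path results are harder to obtain. Marcus and Rosen \cite{MR} obtained
such a result for a family of kernels derived from Kolmogorov's example of a
Markov chain with an instantaneous state. The purpose of this paper is to give
a simple proof of it.

Let $\al>0$. A family of non-negative random variables $\{X_j\}$ is
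$\al$-permanental with kernel $K$ if, for each finite set of indices $J$,
\begin{equation}\label{def}
E\exp\Big(-\sum_{j\in J}s_jX_j\Big)=|I+KS|^{-\al},\qquad s_j\ge0 .
\end{equation}
Here $K$ is restricted to $J\times J$, $S$ is the diagonal matrix formed from
the $s_j$, and $|\cdot|$ is the determinant. When $K$ is the covariance of a
mean zero Gaussian family $\{\tau_j\}$, the sum of $k$ independent copies of
$\{\tau_j^2/2\}$ satisfies (\ref{def}) with $\al=k/2$.

The sequences in \cite{MR} are indexed by $\{0,1/2,1/3,\ldots\}$. We label the
point $1/n$ by $n$, so that our index set is $\{0,2,3,\ldots\}$ and our $X_n$
is $X_{(\al),1/n}$ in \cite{MR}. The kernel is
\begin{equation}\label{U}
U_{i,j}=\la_j\de_{i,j}+1+f_ig_j,\qquad i,j\in\{0,2,3,\ldots\},
\end{equation}
where $\la_0=0$ and $f_0=g_0=1$. For $j\ge2$ it is assumed that $\la_j>0$,
that $0<f_j,g_j<1$, and that
\begin{equation}\label{sum}
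\sum_{j=2}^\ff\frac{1-f_j}{\la_j}<1,\qquad
\sum_{j=2}^\ff\frac{1-g_j}{\la_j}<1 .
\end{equation}
The relation of $U$ to Kolmogorov's chain is described in
\cite[Section 7]{MR}. An $\al$-permanental sequence with kernel $U$ exists for
each $\al>0$; see \cite[Theorem 1.1]{MR}, or the Appendix below.

The following is the main result of \cite{MR}, where it is Theorem 1.5.

\begin{theorem}[Marcus and Rosen]\label{theo-main}
Let $k\ge1$ be an integer and let $X$ be a $k/2$-permanental sequence with
kernel $U$. Suppose that
\begin{equation}\label{beta}
\lim_{n\to\ff}\la_n\log n=\bb,\qquad 0\le\bb<\ff .
\end{equation}
Then, almost surely,
\begin{equation}\label{sup}
\limsup_{n\to\ff}\frac{|X_n-X_0|}{(\la_n\log n)^{1/2}}
=\limsup_{n\to\ff}\frac{X_n-X_0}{(\la_n\log n)^{1/2}}
=\bb^{1/2}+2X_0^{1/2}
\end{equation}
and
\begin{equation}\label{inf}
\liminf_{n\to\ff}\frac{X_n-X_0}{(\la_n\log n)^{1/2}}
=\begin{cases}
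-X_0/\bb^{1/2}&\text{if }X_0<\bb,\\[2pt]
\bb^{1/2}-2X_0^{1/2}&\text{if }X_0\ge\bb .
\end{cases}
\end{equation}
\end{theorem}

For $\bb=0$ this is an exact modulus of continuity at $0$, and for $\bb>0$ it
gives the size of the discontinuity there. For general $\al$,
\cite[Theorem 1.7]{MR} gives the upper bound for the second limit in
(\ref{sup}). Our method gives all three limits.

\begin{theorem}\label{theo-all}
If (\ref{beta}) holds, then (\ref{sup}) and (\ref{inf}) hold almost surely for
every $\al>0$ and every $\al$-permanental sequence $X$ with kernel $U$.
\end{theorem}

We take from \cite{MR} the plan of comparing $(X_0,X_l,X_{l+1},\ldots)$, for
large $l$, with the sequence $\ov X$ that has the symmetric kernel
\begin{equation}\label{Ubar}
\ov U_{i,j}=\la_j\de_{i,j}+2 .
\end{equation}
The calculation of the limits for $\ov X$ when $\al=k/2$ is also due to Marcus
and Rosen \cite[Lemmas 3.1--3.3]{MR}, and we include a condensed proof.

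Most of the work in \cite{MR} lies in passing from $\ov X$ to $X$. There the
kernel is enlarged by a row and a column and inverted. The resulting
$M$-matrix is symmetrized and inverted again, so that a comparison inequality
from \cite[Section 3]{MRM}, which rests on an expansion in $\al$-permanents,
can be applied. One must then estimate a ratio of determinants, represent the
symmetrized kernel by a Gaussian sequence, and control the difference between
that sequence and the one with covariance $\ov U$.

We replace all of this by dividing the Laplace transform of $X$ by that of
$\ov X$. The quotient is $(1+R)^{-\al}$, where $R$ is visibly the Laplace
transform of a signed measure of small total variation. It follows that an
event defined by the value at $0$ and the behavior as $n\to\ff$ has exactly the
same probability for $X$ as for $\ov X$. Bounding total variation by a power
series in the convolution algebra of measures is a classical device in Poisson
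approximation, due to Le Cam \cite{LC} and Kerstan; see \cite{Roos}.

Later work of Marcus and Rosen \cite{MRLIL} treats other non-symmetric kernels,
again for $\al=k/2$. The papers \cite{FMR,FR} obtain moduli of continuity for
the local times of related Markov processes by methods that avoid permanental
processes. We know of no previous proof of Theorem \ref{theo-main} other than
the one in \cite{MR}.

The comparison is stated in Section \ref{sec-2} as Lemma \ref{lem-comp}.
Theorem \ref{theo-main} is deduced from it in Section \ref{sec-3}, and the
lemma is proved in Section \ref{sec-4}. These three sections contain the whole
proof of Theorem \ref{theo-main}, and use nothing about permanental processes
beyond (\ref{def}) and the Gaussian example that follows it. Theorem
\ref{theo-all} is proved in Section \ref{sec-5}.

\section{Preliminaries}\label{sec-2}

Let $J$ be a finite set of indices that contains $0$. Let $\LL$ be the set of
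Laplace transforms $\widehat\mu(s)$, $s\in[0,\ff)^J$, of finite signed measures
$\mu$ on $[0,\ff)^J$. Since $\widehat\mu$ determines $\mu$, we can define
$\|\widehat\mu\|$ to be the total variation norm of $\mu$. With this norm $\LL$
is complete, and since products correspond to convolutions,
\begin{equation}\label{alg}
\|\varphi\psi\|\le\|\varphi\|\,\|\psi\|,\qquad \varphi,\psi\in\LL .
\end{equation}
Also $|\varphi(s)|\le\|\varphi\|$, so convergence in $\LL$ implies pointwise
convergence.

Let $\PP\subset\LL$ be the set of transforms of probability measures. Its
elements have norm $1$, and it is closed under products and mixtures.

\begin{lemma}\label{lem-P}
Let $h$ be a finite linear combination, with non-negative coefficients, of
$s_0$ and of functions $1-\psi$ with $\psi\in\PP$. Then
$(1+h)^{-\gamma}\in\PP$ for all $\gamma>0$.
\end{lemma}

\Proof For $x\ge0$, $e^{-xs_0}$ is the transform of a point mass and
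$e^{-x(1-\psi)}$ is the transform of a compound Poisson law. Hence
$e^{-xh}\in\PP$, and $\PP$ contains the mixture
\[
\frac1{\Gamma(\gamma)}\int_0^\ff e^{-xh}\,x^{\gamma-1}e^{-x}\,dx
=(1+h)^{-\gamma}.
\]
\qed

We now state the comparison. For $l\ge2$, let $\FF_l$ be the $\sigma$-algebra
on the space of non-negative sequences $(x_0,x_2,x_3,\ldots)$ that is generated
by the coordinates $x_0,x_l,x_{l+1},\ldots$. Set
\begin{equation}\label{delta}
\de_l=2\sum_{j=l}^\ff\frac{(1-f_j)+(1-g_j)}{\la_j}.
\end{equation}
By (\ref{sum}), $\de_l\to0$ as $l\to\ff$.

\begin{lemma}\label{lem-comp}
Let $\al>0$, and let $X$ and $\ov X$ be $\al$-permanental sequences with
kernels $U$ and $\ov U$. If $\de_l<1/3$, then
\begin{equation}\label{tv}
|P(X\in B)-P(\ov X\in B)|\le(1-3\de_l)^{-\al}-1,\qquad B\in\FF_l .
\end{equation}
In particular, $P(X\in B)=P(\ov X\in B)$ for all $B\in\bigcap_l\FF_l$.
\end{lemma}

\section{Proof of Theorem \ref{theo-main}}\label{sec-3}

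Let $\xi,\eta_2,\eta_3,\ldots$ be independent standard normal vectors in
$\mathbb R^k$, let $u_n=\eta_n/(2\log n)^{1/2}$, and let $D$ be the closed unit
ball of $\mathbb R^k$. We need the following well known fact.

\begin{lemma}\label{lem-ball}
Almost surely, $\{u_n\}$ is bounded and its set of limit points is $D$.
\end{lemma}

\Proof For $r>1$, Markov's inequality gives
\[
P(\|u_n\|_2>r)\le n^{-r}E\,e^{\|\eta_n\|_2^2/(2r)}=n^{-r}(1-1/r)^{-k/2}.
\]
This is summable, so $\limsup_n\|u_n\|_2\le1$ almost surely. The density of
$u_n$ is $(\pi^{-1}\log n)^{k/2}\,n^{-\|u\|_2^2}$, which for large $n$ is at
least $1/n$ on $D$. By the second Borel--Cantelli lemma, almost surely
$\{u_n\}$ enters infinitely often every open ball in $D$ that has a rational
center and radius.\qed

\noindent{\bf Proof of Theorem \ref{theo-main}\ \ }
The set of sequences that satisfy (\ref{sup}) and (\ref{inf}) belongs to every
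$\FF_l$. By Lemma \ref{lem-comp} it is therefore enough to prove the theorem
for $\ov X$.

Put $\rho_n=(\la_n\log n)^{1/2}$ and $\rho=\bb^{1/2}$. The $k$ coordinates of
the sequence $\tau_0=\sqrt2\,\xi$, $\tau_n=\sqrt2\,\xi+\la_n^{1/2}\eta_n$, are
independent Gaussian sequences with covariance $\ov U$. Thus we can take
$\ov X_j=\|\tau_j\|_2^2/2$, that is,
\[
\ov X_0=\|\xi\|_2^2,\qquad \ov X_n=\|\xi+\rho_nu_n\|_2^2,\quad n\ge2 .
\]
Let $q(u)=\rho\|u\|_2^2+2\,\xi\cdot u$. Since $\rho_n\to\rho$ and $\{u_n\}$ is
bounded, almost surely
\begin{equation}\label{quad}
\frac{\ov X_n-\ov X_0}{\rho_n}=\rho_n\|u_n\|_2^2+2\,\xi\cdot u_n=q(u_n)+o(1).
\end{equation}
By Lemma \ref{lem-ball}, the three limits in the theorem are $\max_D|q|$,
$\max_Dq$ and $\min_Dq$.

On the sphere $\|u\|_2=r$ the extreme values of $q$ are
$\rho r^2\pm2r\|\xi\|_2$. Hence $\max_D|q|=\max_Dq=\rho+2\|\xi\|_2$, which is
(\ref{sup}). The minimum of $\rho r^2-2r\|\xi\|_2$ over $0\le r\le1$ is attained
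at $r=\|\xi\|_2/\rho$ if $\|\xi\|_2<\rho$, and at $r=1$ otherwise. Its value is
$-\|\xi\|_2^2/\rho$ in the first case and $\rho-2\|\xi\|_2$ in the second, which
is (\ref{inf}).\qed

\section{Proof of Lemma \ref{lem-comp}}\label{sec-4}

Fix $n\ge l$ and restrict all matrices and sums to $J=\{0,l,l+1,\ldots,n\}$. Let
\[
z_j=\frac1{1+\la_js_j},\qquad t_j=s_jz_j .
\]
Then $t_0=s_0$. For $j\ne0$, $z_j$ is the transform of an exponential law on
the $j$-th axis, so that
\begin{equation}\label{t}
z_j\in\PP,\qquad t_j=\frac{1-z_j}{\la_j},\qquad \|t_j\|\le\frac2{\la_j}.
\end{equation}
Set $A=\sum t_j$ and
\[
a=\sum(1-f_j)t_j,\qquad b=\sum(1-g_j)t_j,\qquad c=\sum(1-f_j)(1-g_j)t_j .
\]
In $a$, $b$ and $c$ the term $j=0$ vanishes. Therefore (\ref{t}) and Lemma
\ref{lem-P} give
\begin{equation}\label{norms}
\|a\|+\|b\|\le\de_l,\qquad \|c\|\le\de_l,\qquad \|(1+2A)^{-1}\|=1 .
\end{equation}

Next we compute $|I+US|$. Let $D_\la$ and $D_t$ be the diagonal matrices with
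entries $\la_j$ and $t_j$, and let $M$ and $N$ be the two-column matrices whose
$j$-th rows are $(1,f_j)$ and $(1,g_j)$. Then $U=D_\la+MN^T$, and so
\[
I+US=(I+MN^TD_t)(I+D_\la S).
\]
By Sylvester's identity the determinant of the first factor is
\[
|I+N^TD_tM|=
\begin{vmatrix}1+A&A-a\\A-b&1+A-a-b+c\end{vmatrix}
=\begin{vmatrix}1+A&-1-a\\-1-b&2+c\end{vmatrix},
\]
where we have subtracted the first row from the second, and then the first
column from the second. Thus
\begin{equation}\label{det}
|I+US|=\big((1+A)(2+c)-(1+a)(1+b)\big)\prod z_j^{-1}.
\end{equation}
The same calculation with all $f_j=g_j=1$ gives
\begin{equation}\label{detbar}
|I+\ov US|=(1+2A)\prod z_j^{-1}.
\end{equation}
Since $(1+A)(2+c)=(1+2A)(1+c/2)+1+c/2$, dividing (\ref{det}) by (\ref{detbar})
gives
\begin{equation}\label{R}
\frac{|I+US|}{|I+\ov US|}=1+R,\qquad R=\frac c2+\frac{c/2-a-b-ab}{1+2A}.
\end{equation}

By (\ref{alg}) and (\ref{norms}), $R\in\LL$ and
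$\|R\|\le2\de_l+\de_l^2\le3\de_l<1$. Consequently the binomial series in
\[
|I+US|^{-\al}-|I+\ov US|^{-\al}
=|I+\ov US|^{-\al}\sum_{m=1}^\ff\binom{-\al}{m}R^m
\]
converges in $\LL$. The factor in front of the sum is in $\PP$, so the norm of
the right-hand side is at most
\[
\sum_{m=1}^\ff\left|\binom{-\al}{m}\right|(3\de_l)^m=(1-3\de_l)^{-\al}-1 .
\]
The left-hand side is the transform of the difference between the laws of
$\{X_j,j\in J\}$ and $\{\ov X_j,j\in J\}$. As $n$ is arbitrary, (\ref{tv}) holds
on the algebra of cylinder sets that generates $\FF_l$. The sets that satisfy
(\ref{tv}) form a monotone class, so it holds on $\FF_l$. Letting $l\to\ff$
gives the last statement of the lemma.\qed

\section{Proof of Theorem \ref{theo-all}}\label{sec-5}

For general $\al$ we replace Lemma \ref{lem-ball} by the G\"artner--Ellis
theorem \cite[Theorem 2.3.6]{DZ}, in the following form. Let $Z_n$ be real
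random variables, let $v_n\to\ff$, and suppose that
$\Lambda(\theta)=\lim_nv_n^{-1}\log Ee^{\theta v_nZ_n}$ exists in $(-\ff,\ff]$
for all real $\theta$. Suppose that $\Lambda$ is lower semicontinuous, that
$\{\Lambda<\ff\}$ is an open interval containing $0$ on which $\Lambda$ is
differentiable, and that $|\Lambda'|\to\ff$ at each finite endpoint of this
interval. Let $\Lambda^*(w)=\sup_\theta(\theta w-\Lambda(\theta))$. Then for
closed $F$ and open $G$,
\begin{equation}\label{ldp}
\begin{split}
\limsup_{n\to\ff}v_n^{-1}\log P(Z_n\in F)&\le-\inf_F\Lambda^*,\\
\liminf_{n\to\ff}v_n^{-1}\log P(Z_n\in G)&\ge-\inf_G\Lambda^* .
\end{split}
\end{equation}

By Lemma \ref{lem-comp} it is again enough to consider $\ov X$. We construct it
from the usual Poisson mixture for the non-central chi-square law. Let
$\ov X_0/2$ be a gamma variable with shape $\al$ and scale $1$. Given
$\ov X_0=x$, let the variables $\ov X_n/\la_n$, $n\ge2$, be independent, each
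being gamma with scale $1$ and shape $\al+\nu_n$, where $\nu_n$ is Poisson with
mean $x/\la_n$. Then
\begin{equation}\label{cond}
E\big(e^{-s\ov X_n}\,\big|\,\ov X_0=x\big)
=(1+\la_ns)^{-\al}\exp\Big(-\frac{xs}{1+\la_ns}\Big),\qquad s>-1/\la_n,
\end{equation}
and the expectation is infinite for $s\le-1/\la_n$. Integrating over $x$ we find
that the joint Laplace transform is $(1+2A)^{-\al}\prod z_j^\al$. By
(\ref{detbar}), $\ov X$ is $\al$-permanental with kernel $\ov U$.

From now on we condition on $\ov X_0=x>0$. Let $\rho_n$ and $\rho$ be as in
Section \ref{sec-3}. Put $\sigma_n=\rho$ if $\rho>0$ and $\sigma_n=\rho_n$ if
$\rho=0$, and let
\[
Z_n=(\ov X_n-x)/\sigma_n,\qquad v_n=\sigma_n^2/\la_n .
\]
Then $\sigma_n\sim\rho_n$ and $v_n\sim\log n$. When $\sigma_n\theta<1$, taking
$s=-\sigma_n\theta/\la_n$ in (\ref{cond}) gives
\[
\frac1{v_n}\log Ee^{\theta v_nZ_n}
=\frac{x\theta^2}{1-\sigma_n\theta}-\frac{\al}{v_n}\log(1-\sigma_n\theta).
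\]
Thus $\Lambda(\theta)=x\theta^2/(1-\rho\theta)$ if $\rho\theta<1$, and
$\Lambda(\theta)=\ff$ otherwise, so (\ref{ldp}) applies. Note that $\Lambda$
does not depend on $\al$.

If $\rho=0$, then $\Lambda^*(w)=w^2/(4x)$. If $\rho>0$, the substitutions
$y=x+\rho w$ and $p=1-\rho\theta$ give
\[
\Lambda^*(w)=\sup_{p>0}\frac{x+y-py-x/p}{\rho^2}
=\begin{cases}(y^{1/2}-x^{1/2})^2/\rho^2&\text{if }y\ge0,\\
\ff&\text{if }y<0.\end{cases}
\]
In both cases $\{\Lambda^*\le1\}=[w_-,w_+]$, where $w_+$ and $w_-$ are the
right-hand sides of (\ref{sup}) and (\ref{inf}) with $X_0=x$. Moreover
$\Lambda^*<1$ on $(w_-,w_+)$, and $\Lambda^*$ is monotone on each side of its
zero at $w=0$.

If $F$ is the complement of $(w_--\epsilon,w_++\epsilon)$, $\epsilon>0$, then
$\inf_F\Lambda^*>1$, and (\ref{ldp}) shows that $\sum_nP(Z_n\in F)<\ff$. If $G$
is a non-empty open subinterval of $(w_-,w_+)$, then (\ref{ldp}) shows that
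$\sum_nP(Z_n\in G)=\ff$. The $Z_n$ are conditionally independent, so by the
Borel--Cantelli lemmas $\limsup_nZ_n=w_+$ and $\liminf_nZ_n=w_-$ almost surely.
Since $|w_-|\le w_+$, we also have $\limsup_n|Z_n|=w_+$. Replacing $\sigma_n$ by
$\rho_n$ and integrating over $x$ completes the proof.\qed

\section{Appendix}

For completeness we show that (\ref{det}), which is an algebraic identity, also
gives the existence of $X$ for all $\al>0$. Use the notation of Section
\ref{sec-4} with $l=2$, and set
\[
H=A-a-b+c=\sum f_jg_jt_j,\qquad
\psi=\frac{(1-a+c)(1-b+c)}{(1+H)(1+c/2)}.
\]
By (\ref{t}) and (\ref{sum}),
\[
1-a+c=1-\sum_{j\ne0}\frac{(1-f_j)g_j}{\la_j}(1-z_j)
\]
is a convex combination of $1$ and the $z_j$, and so it is in $\PP$. The same is
true of $1-b+c$. Hence $\psi\in\PP$ by Lemma \ref{lem-P}. Expanding both sides
shows that
\[
(1+A)(2+c)-(1+a)(1+b)=(1+H)(2+c)-(1-a+c)(1-b+c).
\]
Therefore, by (\ref{det}),
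\[
|I+US|^{-\al}
=(1+H)^{-\al}\,(1+c/2)^{-\al}\,\big(1+(1-\psi)\big)^{-\al}\prod z_j^\al .
\]
The first three factors are in $\PP$ by Lemma \ref{lem-P}, and $z_j^\al$,
$j\ne0$, is the transform of a gamma law. Thus $|I+US|^{-\al}\in\PP$. These laws
are consistent, because setting $s_n=0$ removes the index $n$ from the
determinant, and Kolmogorov's extension theorem gives $X$.

\end{document}
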